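\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathsf T}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\diag}{diag}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\theoremstyle{remark}
\newtheorem{rmrk}{Remark}
\newtheorem{ex}{Example}

\title[Non-backtracking spectra with heavy-tailed degrees]{A
Hsu-Robbins-Erd\H os type law for the non-backtracking spectrum of random
graphs with heavy-tailed degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $B_n$ be the non-backtracking matrix of a sparse degree-corrected block
model whose vertex weights are independent copies of $W$, and let $\mu_1>1$ be
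its branching ratio. If $\E[W^2]<\infty$, we show that the eigenvalues of $B_n$
outside the disc of radius $\sqrt{\mu_1}$ are asymptotically those of the mean
matrix, as predicted by Krzakala et al.~(2013). If $\E[W^2]=\infty$, the
spectral radius of $B_n$ tends to infinity. Earlier theorems required bounded or
subpolynomial expected degrees, while ours covers every power law of exponent
greater than $3$. We bound the probability of failure by a truncated fourth
moment, and deduce that for $1\le r<2$ these probabilities are summable against
$n^{r-2}$ if and only if $\E[W^{2r}]<\infty$. The truncation and summation follow those of
Pruss~(1998) for sums of independent random variables, and the method rests on a
factorization of non-backtracking walks into walks with a single cycle.
\end{abstract}
\maketitle

\section{Introduction and main result}

Krzakala et al.~\cite{Krz} predicted that the non-backtracking spectrum of a
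sparse random graph is not disturbed by vertices of large degree. If $\mu_1>1$
is the branching ratio of the graph, then the eigenvalues should lie
asymptotically in the disc of radius $\sqrt{\mu_1}$, apart from $\mu_1$ and from
finitely many others which reflect the community structure. This ``spectral
redemption'' prediction was made both for block models and for general degree
distributions. Bordenave, Lelarge and Massouli\'e~\cite{BLM} proved it for block
models with equal expected degrees. Gulikers, Lelarge and
Massouli\'e~\cite{GLM} treated degree-corrected models with bounded weights, and
Stephan and Massouli\'e~\cite{SM} treated general models of low rank, with
estimates that locate the disc when the largest expected degree is $n^{o(1)}$. To
our knowledge the prediction has remained open for every weight distribution
with a polynomial tail. In this paper we prove it for the eigenvalues of the
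degree-corrected block model under the weakest possible moment condition.

The \emph{non-backtracking matrix} $B$ of a finite graph is indexed by the
directed edges. Its entry at $((i,j),(k,l))$ is $1$ if $j=k$ and $l\ne i$, and
is $0$ otherwise. We write $\rho(B)$ for its spectral radius. Eigenvalues are
always counted with algebraic multiplicity.

Let $(W_i,\sigma_i)$, $i\ge1$, be independent copies of a pair $(W,\sigma)$,
where $W\ge0$, $\PP(W>0)>0$ and $\sigma\in\{1,\dots,q\}$. Let $\kappa$ be a
symmetric $q\times q$ matrix with strictly positive entries. Given the pairs,
join distinct $i,j\le n$ independently with probability
\[
 \min\bigl(1,\;W_iW_j\,\kappa(\sigma_i,\sigma_j)/n\bigr).
\]
This is the \emph{degree-corrected block model}~\cite{KN}. For $q=1$ it is the
model of Chung and Lu~\cite{CL}. Let $B_n$ be its non-backtracking matrix.

Suppose that $\E[W^2]<\infty$. Put
$\Pi=\diag(\E[W^2 1_{\{\sigma=a\}}])_{a\le q}$, and let
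$\mu_1\ge|\mu_2|\ge\dots\ge|\mu_q|$ be the eigenvalues of $\kappa\Pi$, which are
real. Let $\lambda=\max(\mu_1,1)$, and let $q_0$ be the number of $a$ with
$\mu_a^2>\lambda$. Define $\Delta_n$ to be the infimum of those $\e>0$ for which
the eigenvalues of $B_n$ can be listed as $\nu_1,\nu_2,\dotsc$ so that
\[
 |\nu_a-\mu_a|\le\e\quad(a\le q_0),\qquad
 |\nu_a|\le\sqrt\lambda+\e\quad(a>q_0).
\]
If there are fewer than $q_0$ eigenvalues, put $\Delta_n=\infty$. The prediction
is that $\Delta_n\to0$ in probability. Finally, with $V=1+W$, put
\[
 \Lambda_n=n\PP(V>\sqrt n)+n^{-1}\E\bigl[V^4\cdot1_{\{V\le\sqrt n\}}\bigr].
\]

Our main result is the following pair of estimates.

\begin{thm}\label{th:main}
\textup{(i)} If $\E[W^2]<\infty$, then for every $\e>0$ there is a finite
constant $C$ such that
\[
 \PP(\Delta_n>\e)\le C\Lambda_n\qquad\text{for all }n.
\]
\textup{(ii)} Whatever the law of $W$, for every finite $R$ there are constants
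$c,K\in(0,\infty)$ such that, for all large $n$,
\[
 \PP(\rho(B_n)>R)\ge c\min\bigl(1,\;n\PP(W>K\sqrt n)\bigr).
\]
\end{thm}

The proof is in Section~\ref{sec:proofs}. In Section~\ref{sec:cor} we deduce
that $\E[W^2]<\infty$ is exactly the condition under which the prediction holds.
We also obtain there an analogue of the theorems of Hsu and Robbins~\cite{HR},
Erd\H os~\cite{Erdos}, and Baum and Katz~\cite{BK}.

Our truncation and summation steps follow Pruss~\cite{Pruss}, who studies series of
tail probabilities of sums near the critical normalization $\sqrt n$. He
truncates at the level of the normalization and controls the error, through
Nagaev's estimate, by a ratio involving a truncated higher moment. Where this is
too weak he raises the error to a power by the Hoffmann-J\o rgensen inequality.
Fubini's theorem then turns the series of errors into a condition on the
summands. The two inequalities do not apply to eigenvalues, but our estimates
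loosely resemble them. Our truncated moment ratio is $\Lambda_n$. Our first estimate,
which accounts for single cycles in the graph, gives an error that is merely
bounded. We therefore resum the effect of a single cycle exactly. What remains
is quadratic in the first error, requires two cycles, and has mean square of the
order of $\Lambda_n$.

\begin{rmrk}
Several other ideas have antecedents. Matrices of self-avoiding walks were used
for block models by Massouli\'e~\cite{Mas}, and the orthogonality of centred
self-avoiding walks was exploited by Hopkins and Steurer~\cite{HS}. That one
cycle is harmless while two are rare is the principle behind the tangle-free
paths of \cite{BLM,Bor}, and our counting of shapes is of the kind used there.
Second moment arguments for determinants have been used to exclude outliers by
Bordenave, Chafa\"\i\ and Garc\'\i a-Zelada~\cite{BCG} and by Mohanty and
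Rajaraman~\cite{MR}. The reduction of a perturbation of low rank to a small
determinant is standard; see Tao~\cite{Tao}. We have not seen the factorization
in Lemma~\ref{lem:factor} used before. It lets us avoid traces of high powers.
\end{rmrk}

Part (i) comes from a non-asymptotic statement with deterministic weights, which
applies to all models of bounded rank and involves no bound on the degrees.

\begin{thm}\label{th:det}
Fix $q\in\mathbb Z^+$, $L>0$, $\lambda\ge1$, $t>\sqrt\lambda$ and $\e>0$. Let
$p$ be a symmetric $n\times n$ matrix of rank at most $q$ and operator norm at
most $\lambda$, with no eigenvalue of modulus in $[t-\e,t+\e]$. Suppose that
there are numbers $x_i>0$ with
\begin{equation}\label{eq:dom}
 0\le p_{ij}\le x_ix_j\quad\text{for all }i,j,\qquad \sum_i x_i^2\le L.
\end{equation}
Join distinct $i,j$ independently with probability $\min(1,p_{ij})$, and let $B$
be the non-backtracking matrix. Then, with probability at least
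$1-C\sum_ix_i^4$, the eigenvalues of $B$ of modulus at least $t$ are in
one-to-one correspondence with those of $p$ of modulus at least $t$, and
corresponding eigenvalues differ by at most $\e$. The constant $C$ depends only
on $q$, $L$, $\lambda$, $t$ and $\e$.
\end{thm}

\begin{rmrk}
As in \cite{BLM,GLM,SM}, the statement about the disc is an upper bound. We do
not show that eigenvalues approach its boundary. Our result on eigenvectors,
Corollary~\ref{cor:vec}, assumes a third moment, and we make no claim about
eigenvectors when that moment is infinite.
\end{rmrk}

\section{Corollaries and applications}\label{sec:cor}

We begin with the prediction itself.

\begin{cor}\label{cor:prob}
If $\E[W^2]<\infty$, then $\Delta_n\to0$ in probability. If $\E[W^2]=\infty$,
then $\rho(B_n)\to\infty$ in probability.
\end{cor}

\begin{proof}
We have $\Lambda_n=\E[\min(n,V^4/n)]$ and $\min(n,V^4/n)\le V^2$. So the first
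claim follows from Theorem~\ref{th:main}(i) by dominated convergence.

For the second, let $\kappa_0$ be the least entry of $\kappa$. For any $w>0$,
our graph can be coupled so as to contain the graph with a single label,
constant $\kappa_0$ and weights $\min(W_i,w)$. The non-backtracking matrix of a
subgraph is a principal submatrix of the non-negative matrix $B_n$, and so its
spectral radius is at most $\rho(B_n)$. By the first claim, for large $w$ that
spectral radius converges in probability to $\kappa_0\E[\min(W,w)^2]$. Now let
$w\to\infty$.
\end{proof}

Next comes the law of Baum-Katz type.

\begin{cor}\label{cor:bk}
Fix $1\le r<2$. The following conditions are equivalent:
\begin{enumerate}
\item[\textup{(a)}] $\E[W^{2r}]<\infty$;
\item[\textup{(b)}] $\E[W^2]<\infty$, and
$\sum_{n=1}^\infty n^{r-2}\PP(\Delta_n>\e)<\infty$ for all $\e>0$;
\item[\textup{(c)}] $\sum_{n=1}^\infty n^{r-2}\PP(\rho(B_n)>R)<\infty$ for some
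finite $R$.
\end{enumerate}
\end{cor}

\begin{proof}
Since $r<2$, Fubini's theorem gives
\[
 \sum_{n=1}^\infty n^{r-2}\Lambda_n
 =\E\Bigl[\sum_{n<V^2}n^{r-1}+V^4\sum_{n\ge V^2}n^{r-3}\Bigr]
 \le C_r\E[V^{2r}].
\]
Thus (a) implies (b), by Theorem~\ref{th:main}(i). As
$\rho(B_n)\le\lambda+\Delta_n$, (b) implies (c).

Suppose that (c) holds. By Theorem~\ref{th:main}(ii), the series
$\sum n^{r-2}\min(1,nc_n)$ converges, where $c_n=\PP(W>K\sqrt n)$. By
\cite[Proposition~1]{Pruss}, for $r\ge1$ and any non-increasing sequence
$c_n\ge0$, the convergence of this series entails that of $\sum n^{r-1}c_n$. The
latter is equivalent to (a).
\end{proof}

For power laws with an infinite fourth moment, the two halves of
Theorem~\ref{th:main} match.

\begin{cor}\label{cor:power}
Suppose that $u^\alpha\PP(W>u)$ tends to a limit in $(0,\infty)$ as
$u\to\infty$, where $2<\alpha<4$. Then for every $\e>0$ there are constants
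$c,C\in(0,\infty)$ such that, for all large $n$,
\[
 cn^{1-\alpha/2}\le\PP(\Delta_n>\e)\le Cn^{1-\alpha/2}.
\]
\end{cor}

\begin{proof}
Here $\Lambda_n=O(n^{1-\alpha/2})$. For the lower bound, take $R=\lambda+\e$ in
Theorem~\ref{th:main}(ii).
\end{proof}

If $\E[W^4]<\infty$, then Theorem~\ref{th:main} gives
$\PP(\Delta_n>\e)=O(1/n)$. The following example shows that in general this
cannot be improved, and that Corollary~\ref{cor:bk} fails for $r=2$.

\begin{ex}\label{ex:bow}
Let $\mathcal F_m$ consist of $m$ triangles with one common vertex, and otherwise
disjoint. A non-backtracking walk which leaves that vertex returns after three
steps, and then has $2m-1$ continuations. So the non-backtracking spectral radius
of $\mathcal F_m$ is $(2m-1)^{1/3}$.

Now take $q=1$, $W\equiv1$ and $1<\kappa<3^{1/3}$, and let $X$ count the copies
of $\mathcal F_2$ in the graph. Since $\mathcal F_2$ has five vertices and six
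edges, $\E[X]$ is of order $1/n$. In every subgraph of $\mathcal F_2$ the edges
outnumber the vertices by at most one, so that $\E[X^2]=O(1/n)$. Hence
$\PP(X>0)\ge(\E[X])^2/\E[X^2]\ge c/n$. When $X>0$ we have
$\Delta_n\ge3^{1/3}-\kappa$. Thus $\sum_n\PP(\Delta_n>\e)=\infty$ for small $\e$,
although $W$ is bounded.
\end{ex}

Finally, the outlying eigenvectors carry information about the labels.

\begin{cor}\label{cor:vec}
Suppose that $\E[W^3]<\infty$ and that $\Pi$ is invertible. Let $a\le q_0$, and
suppose that $\mu_a$ is a simple eigenvalue of $\kappa\Pi$, with real eigenvector
$\psi$. Let $y$ be an eigenvector of $B_n$ for the eigenvalue closest to $\mu_a$.
Put $\varphi_i=\sum_{j\sim i}y(i,j)$ and $\Psi_i=W_i\psi(\sigma_i)$ for $i\le n$.
Then
\[
 \lim_{c\downarrow0}\ \liminf_{n\to\infty}\
 \PP\bigl(|\langle\varphi,\Psi\rangle|>c\|\varphi\|\,\|\Psi\|\bigr)=1.
\]
\end{cor}

This is proved at the end of Section~\ref{sec:proofs}.

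\section{Proofs and auxiliary results}\label{sec:proofs}

Up to the end of the proof of Theorem~\ref{th:det} we work in the setting of
that theorem. Put
\[
 s_d=\sum_ix_i^d,\qquad \eta=s_4,\qquad \D=\{z\in\mathbb C:|z|\le1/t\}.
\]
The letter $C$ denotes finite constants which depend only on $L$, $\lambda$ and
$t$, unless we say otherwise. We may assume that $\eta$ is smaller than any
given constant depending on these, since otherwise the probability estimates are
trivial. In particular $x_i\le1$ and $p_{ij}\le1$. The symbol $\|\cdot\|$ denotes
the Euclidean norm of a vector or the Hilbert-Schmidt norm of a matrix, and
$e_i$ denotes a coordinate vector.

Let $A$ be the adjacency matrix and $D$ the diagonal matrix of degrees. For
$i\ne j$ put $H_{ij}=A_{ij}-p_{ij}$. Set
\[
 M(z)=I-zA+z^2(D-I),\qquad N(z)=\frac{M(z)}{1-z^2}+zp.
\]
The Ihara-Bass formula~\cite{Bass} states that for a graph with $n$ vertices and
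$m$ edges,
\begin{equation}\label{eq:IB}
 \det(I-zB)=(1-z^2)^{m-n}\det M(z).
\end{equation}
Most of the work goes into the following result, for which the assumptions on
the rank of $p$ and on the gap in its spectrum are not needed.

\begin{prp}\label{prp:res}
Let $u,v$ be real vectors with $|u_i|,|v_i|\le x_i$ for all $i$.
\begin{enumerate}
\item[\textup{(a)}] Let $0<\delta\le1$. With probability at least
$1-C\eta/\delta^2$, for all $z\in\D$ the matrix $N(z)$ is invertible and
$|u^\T(N(z)^{-1}-I)v|\le\delta$.
\item[\textup{(b)}] Let $R\ge1$. With probability at least $1-C\eta-C/R$, for all
$z\in\D$ the matrix $N(z)$ is invertible and
$\sum_ix_i|(N(z)^{-1}v)_i|^2\le CR^3s_3$.
\end{enumerate}
\end{prp}

We need some terminology. A \emph{path} is a sequence $\gamma=(i_0,\dots,i_k)$ of
distinct vertices, with $k\ge0$. A \emph{lasso} is a sequence
$\gamma=(i_0,\dots,i_k)$ in which $i_1,\dots,i_k$ are distinct and $i_0=i_\ell$
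for some $\ell$ with $1\le\ell\le k$. Its first $\ell$ steps form its
\emph{cycle}, and the other steps form its \emph{tail}. In both cases $k$ is the
\emph{length}, and we write $\gamma^-=i_0$ and $\gamma^+=i_k$.

A \emph{piece} is a path or a lasso in which each step is marked as
\emph{centred} or \emph{mean}. We require that at most three steps be mean, that
no centred step be a loop, and that different centred steps use different
unordered pairs of vertices. The \emph{type} of a piece consists of $k$, of
$\ell$ (taken to be $0$ for a path), and of the positions of the mean steps. Its
weight is
\[
 h(\gamma)=\prod_{\text{centred steps }(i,j)}H_{ij}
           \prod_{\text{mean steps }(i,j)}p_{ij}.
\]
A piece is \emph{plain} if it has no mean step. A plain lasso has $\ell\ge3$, and
we let $c(\gamma)$ be the product of the $H_{ij}$ along its cycle. For all other
pieces we put $c(\gamma)=0$.

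Let $\Omega_i=\{i\}\cup\{(i,j):j\ne i\}$, and let $\Omega$ be the disjoint union
of the $\Omega_i$. For a plain lasso define vectors in $\mathbb R^\Omega$ by
\begin{equation}\label{eq:ab}
 \ba_\gamma=x_{i_0}^{-1/2}\bigl(e_{i_0}+e_{(i_0,i_1)}\bigr),\qquad
 \bb_\gamma=x_{i_k}^{1/2}\bigl(e_{i_k}-e_{(i_k,i_{k-1})}\bigr).
\end{equation}

\begin{lem}\label{lem:factor}
For all $z$ in a neighbourhood of $0$,
\begin{equation}\label{eq:factor}
 N(z)^{-1}=P+Q(I-E)^{-1}F,
\end{equation}
where $P$, $Q$, $E$ and $F$ are matrix polynomials in $z$ of the form
\begin{align*}
 P&=\sum_{\text{\rm plain paths}}z^kh(\gamma)\,e_{\gamma^-}e_{\gamma^+}^\T,&
 Q&=\sum_{\text{\rm path pieces}}z^kh(\gamma)\,Q_\gamma,\\
 E&=\sum_{\text{\rm lasso pieces}}z^kh(\gamma)\,E_\gamma,&
 F&=\sum_{\text{\rm lasso pieces}}z^kh(\gamma)\,F_\gamma.
\end{align*}
The matrices $Q_\gamma$, $E_\gamma$, $F_\gamma$ are deterministic. They are
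supported on $\{\gamma^-\}\times\Omega_{\gamma^+}$,
$\Omega_{\gamma^-}\times\Omega_{\gamma^+}$ and
$\Omega_{\gamma^-}\times\{\gamma^+\}$ respectively, and
\begin{equation}\label{eq:coef}
 \|Q_\gamma\|\le Cx_{\gamma^+}^{1/2},\qquad
 \|E_\gamma\|\le C(x_{\gamma^+}/x_{\gamma^-})^{1/2},\qquad
 \|F_\gamma\|\le Cx_{\gamma^-}^{-1/2}.
\end{equation}
For a plain lasso, $E_\gamma=\ba_\gamma\bb_\gamma^\T$.
\end{lem}

\begin{proof}
Let $A_k(i,j)$ count the non-backtracking walks of length $k$ from $i$ to $j$ in
the graph. Then $A_0=I$, $A_1=A$, $A_2=A^2-D$, and $A_{k+1}=AA_k-(D-I)A_{k-1}$
for $k\ge2$. Hence $\Gamma=\sum_kz^kA_k$ equals $(1-z^2)M(z)^{-1}$ for small $z$,
and so
\begin{equation}\label{eq:virt}
 N(z)^{-1}=(\Gamma^{-1}+zp)^{-1}=\sum_{m\ge0}\Gamma(-zp\,\Gamma)^m.
\end{equation}
Consider walks on $\{1,\dots,n\}$ in which each step $(i,j)$ is coloured either
\emph{real}, with weight $zA_{ij}$, or \emph{virtual}, with weight $-zp_{ij}$.
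Loops must be virtual. Call a walk \emph{admissible} if no real step is
immediately followed by the reverse real step. Let $w(\gamma)$ be the product of
the weights of the steps. By \eqref{eq:virt}, $N(z)^{-1}_{ij}$ is the sum of
$w(\gamma)$ over the admissible walks from $i$ to $j$. This sum converges
absolutely for small $z$.

If a walk is not a path, then its shortest final segment with a repeated vertex
is a lasso, and no other final segment is a lasso. Removing this segment and
repeating, we write every walk in exactly one way as a path followed by a finite
sequence of lassos.

For a coloured path or lasso $\gamma$, define $\ba(\gamma)$ and $\bb(\gamma)$ as
in \eqref{eq:ab}, but keep the term $e_{(i_0,i_1)}$ only if there is a first step
and it is real, and keep the term $e_{(i_k,i_{k-1})}$ only if there is a last
step and it is real. For admissible $\gamma$ and $\gamma'$, the number
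$\bb(\gamma)^\T\ba(\gamma')$ is $1$ if $\gamma$ followed by $\gamma'$ is an
admissible walk, and is $0$ otherwise. Summing over coloured paths and over
admissible coloured lassos, put
\begin{align*}
 P&=\sum_{\text{paths}}w(\gamma)\,e_{\gamma^-}e_{\gamma^+}^\T,&
 Q&=\sum_{\text{paths}}w(\gamma)\,e_{\gamma^-}\bb(\gamma)^\T,\\
 E&=\sum_{\text{lassos}}w(\gamma)\,\ba(\gamma)\bb(\gamma)^\T,&
 F&=\sum_{\text{lassos}}w(\gamma)\,\ba(\gamma)e_{\gamma^+}^\T.
\end{align*}
The unique factorization gives $N(z)^{-1}=P+\sum_{m\ge0}QE^mF$, which is
\eqref{eq:factor}.

It remains to sum over the colours. In $P$ every step contributes
$z(A_{ij}-p_{ij})=zH_{ij}$. Every path is admissible, and a lasso fails to be
admissible only if $\ell=2$ and its first two steps are real. So in $Q$, $E$ and
$F$, the colour of a step other than the first, second and last affects neither
admissibility nor the vectors, and such a step again contributes $zH_{ij}$. For
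the remaining steps, at most three in number, write $A_{ij}=H_{ij}+p_{ij}$ in
each real step and expand. This gives a sum over pieces, in which each
coefficient is a signed sum of at most eight of the rank one matrices above. The
supports and \eqref{eq:coef} follow. A plain lasso arises only from the
colouring in which these remaining steps are all real, which gives the last
assertion.
\end{proof}

The next lemma is where the ratio $\eta$ enters. A \emph{configuration} $\omega$
is a list of at most six pieces $\gamma_a$, together with \emph{winding numbers}
$j_a\ge0$, which are integers and vanish unless $\gamma_a$ is a plain lasso. Put
\[
 h(\omega)=\prod_ah(\gamma_a)c(\gamma_a)^{j_a},\qquad
 T=\sum_a(k_a+j_a\ell_a),
\]
with $0^0=1$. Thus $T$ is the number of factors in $h(\omega)$.

Let $G_\omega$ be the multigraph on the vertices of the pieces which has one edge
for each unordered pair used by some centred step, and a separate edge for each
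mean step. No piece uses an edge of $G_\omega$ twice. Let $d(w)$ be the degree of
the vertex $w$, with loops counted twice. The \emph{shape} of $\omega$ is its
class under relabelling of the vertices.

We shall attach integer \emph{exponents} $\chi(w)$ to the vertices, by a rule
depending only on the shape. They will vanish except at the endpoints
$\gamma_a^\pm$, and will satisfy
\begin{equation}\label{eq:chi}
 0\le\sum_w\chi(w)\le4,\qquad d(w)+\chi(w)\ge2\quad\text{for all }w.
\end{equation}
The \emph{excess} of $\omega$ is then the non-negative integer
\begin{equation}\label{eq:excess}
 g=\sum_w\bigl(d(w)+\chi(w)-2\bigr)
  =2(\#\text{edges}-\#\text{vertices})+\sum_w\chi(w).
\end{equation}
Put $\theta_0=1$, $\theta_1=s_3$, and $\theta_g=\min(s_3,\eta^{\max(1,g/4)})$ for
$g\ge2$.

\begin{lem}\label{lem:count}
Fix the types and the winding numbers, and let $k\ge1$ bound the lengths of the
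pieces. For any family of configurations with these data which satisfy
\eqref{eq:chi} and have excess $g$,
\[
 \sum_\omega|\E[h(\omega)]|\prod_wx_w^{\chi(w)}
 \le(Ck)^{C(g+1)}\lambda^{T/2}\theta_g.
\]
\end{lem}

\begin{proof}
We have $\E[H_{ij}]=0$, and $|\E[H_{ij}^m]|\le p_{ij}$ for $m\ge2$. Hence
$|\E[h(\omega)]|\le\prod_ep_e$, where the product is over the edges of
$G_\omega$. Moreover the expectation vanishes unless each centred edge occurs at
least twice among the $T$ factors. There are at most $18$ mean steps, so we may
assume that $G_\omega$ has at most $T/2+9$ edges.

Call a vertex \emph{essential} if it is an endpoint of a piece or has degree at
least $3$. All other vertices have degree $2$ and exponent $0$. By
\eqref{eq:chi} and \eqref{eq:excess}, there are at most $g+12$ essential
vertices, and the sum of their degrees is at most $3g+24$. Each component of
$G_\omega$ contains an essential vertex. So the edges are partitioned into at
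most $2g+12$ \emph{chains}, possibly closed, whose ends are essential and whose
inner vertices are not.

Fix a shape, and sum over the labels of the vertices. Dropping the requirement
that the labels be distinct can only increase the sum. A chain of $m$ edges with
ends labelled $i$ and $j$ then contributes $(p^m)_{ij}$. By \eqref{eq:dom} the
$i$th row of $p$ has norm at most $x_i\sqrt L$, so that
$(p^m)_{ij}\le L\lambda^{m-2}x_ix_j$ for $m\ge2$. Together with \eqref{eq:dom}
this gives $(p^m)_{ij}\le C\lambda^mx_ix_j$ for all $m\ge1$. The shape therefore
contributes at most
\[
 C^{g+1}\lambda^{T/2}\prod_{w\text{ essential}}s_{d(w)+\chi(w)}.
\]
Now $s_2\le L$, $s_3\le(L\eta)^{1/2}$, and $s_d\le\min(s_3,\eta^{d/4})$ for
$d\ge4$. If $g\ge1$, then some index is at least $3$, which gives a factor $s_3$.
An index $d$ always gives at least the power $(d-2)/4$ of $\eta$, and these
powers add up to $g/4$. If $g\ge2$, then either some index is at least $4$ or two
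indices equal $3$, and this gives a factor $\eta$. So the product is at most
$C^{g+1}\theta_g$.

Finally we count shapes. A piece which enters a chain runs through the whole of
it, and does so only once. A shape is thus determined by the number of essential
vertices, the ends and the length of each chain, and, for each piece, its initial
vertex and the list of oriented chains which it follows. This is a list of at
most $C(g+1)$ items. Since $G_\omega$ has at most $6k$ edges and at most $6k+6$
vertices, each item has at most $Ck$ possible values. So there are at most
$(Ck)^{C(g+1)}$ shapes.
\end{proof}

We now resum the single cycles. Fix $u,v$ as in Proposition~\ref{prp:res}, and
put
\[
 \xi=Fv,\qquad\zeta=u^\T Q,\qquad S=u^\T(P-I)v,\qquad X=\diag(x_i^{1/2}).
\]
Let $K=\lceil C_1\log(1/\eta)\rceil$, where the constant $C_1$ is chosen in the
proof of Lemma~\ref{lem:mom}. Call a piece \emph{short} if its length is at most
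$K$. Write $E=E'+E''$, $\xi=\xi'+\xi''$ and $\zeta=\zeta'+\zeta''$, where a
single prime denotes the sum over the short pieces. Define
\[
 Y=\sum_{\text{short lasso pieces}}
   \frac{z^kh(\gamma)}{1-z^\ell c(\gamma)}\,E_\gamma .
\]
Since $|c(\gamma)|\le1$ and $t>1$, each fraction can be expanded on $\D$ as a
geometric series. The index of that series will be the winding number.

The product $E'Y$ is a sum over pairs $(\gamma,\tilde\gamma)$ of short lasso
pieces with $\gamma^+=\tilde\gamma^-$. Call such a pair \emph{trivial} if both
lassos are plain and $\gamma$ is the cycle of $\tilde\gamma$, traversed in one
direction or the other. Let $Z$ be the part of $E'Y$ which comes from the
non-trivial pairs.

Consider a trivial pair, with $\tilde\gamma=(i_0,\dots,i_k)$. If the directions
are opposite, then $\bb_\gamma^\T\ba_{\tilde\gamma}=0$. If they agree, then
$\bb_\gamma^\T\ba_{\tilde\gamma}=1$, because $i_{\ell-1}\ne i_1$. In that case
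also $\ba_\gamma=\ba_{\tilde\gamma}$ and $h(\gamma)=c(\tilde\gamma)$. The trivial
pairs therefore contribute
\[
 \sum_{\tilde\gamma}z^\ell c(\tilde\gamma)\,
 \frac{z^kh(\tilde\gamma)}{1-z^\ell c(\tilde\gamma)}\,E_{\tilde\gamma}=Y-E',
\]
and we obtain the identity
\begin{equation}\label{eq:square}
 (I-E')(I+Y)=I-Z.
\end{equation}

For a random matrix function $\Phi$, write
$[\Phi]=(\E[\sup_{z\in\D}\|\Phi(z)\|^2])^{1/2}$.

\begin{lem}\label{lem:mom}
For a suitable $C_1$ and all sufficiently small $\eta$:
\begin{enumerate}
\item[\textup{(a)}] $[Y]$, $[\xi']$, $[\zeta']$ and $[XQ]$ are at most $C$;
\item[\textup{(b)}] $[E'']$, $[\xi'']$ and $[\zeta'']$ are at most $C\eta^3$;
\item[\textup{(c)}] $[\xi]^2$ and $[XPv]^2$ are at most $Cs_3$;
\item[\textup{(d)}] $[S]^2$, $[Z]^2$ and $[\xi'\zeta'(I+Y)]^2$ are at most
$C\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Each function $\Phi$ in question is a sum of terms, and a term is indexed by one,
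two or three pieces with their winding numbers. Group the terms according to the
types and winding numbers. A group has the form $z^m\Phi_*$ with $\Phi_*$
independent of $z$, and there are at most $C(1+m)^C$ groups with a given $m$.
Suppose that every group satisfies
\begin{equation}\label{eq:group}
 \E[\|\Phi_*\|^2]\le C(1+m)^C\lambda^m\theta.
\end{equation}
Since $\sqrt\lambda<t$, Minkowski's inequality then gives $[\Phi]^2\le C\theta$.
If moreover $\theta=1$ and only values $m>K$ occur, it gives
$[\Phi]\le C\sum_{m>K}(1+m)^C(\sqrt\lambda/t)^m$. We choose $C_1$ so that this is
at most $C\eta^3$. It thus suffices to prove \eqref{eq:group} with $\theta=1$ for
(a) and (b), with $\theta=s_3$ for (c), and with $\theta=\eta$ for (d).

Expand $\E[\|\Phi_*\|^2]$ as a sum over pairs of terms. Each pair is a
configuration with $T=2m$, and we discard those with $\E[h(\omega)]=0$. By
Lemma~\ref{lem:factor}, the scalar product of the two coefficient matrices
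vanishes unless certain endpoints coincide, and is then at most
$C\prod_wx_w^{\chi(w)}$ in modulus. We list these coincidences and the exponents,
adding exponents which fall on the same vertex. The lower bounds for $g$ come
from \eqref{eq:excess}.

\begin{enumerate}
\item For $E$ and $Y$, there are two lassos from $i$ to $j$. The exponent is $-1$
at $i$ and $+1$ at $j$.

\item For $\xi$, there are two lassos starting at $i$. The exponent is $-1$ at
$i$ and $+1$ at each final vertex. The multigraph is connected and has a cycle,
so that $g\ge1$.

\item For $\zeta$ and $XPv$, there are two paths with a common final or initial
vertex, respectively. The exponent is $+1$ at that vertex and at each of the two
other ends. The multigraph is connected, so that $g\ge-2+3=1$.

\item For $XQ$, there are two paths from $i$ to $j$. The exponent is $+1$ at $i$
and $+1$ at $j$.

\item For $S$, there are two plain paths of non-zero length, with exponent $+1$
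at each of the four ends. They have the same edges, since $\E[h(\omega)]\ne0$.
Thus $g=2$.

\item For $\xi'\zeta'$ and $\xi'\zeta'Y$, there are two lassos as in (2). There
are also two paths, each followed by a lasso in the case of $\xi'\zeta'Y$, and
these two walks end at a common vertex $j$. In addition to the exponents in (2),
we have $+1$ at $j$ and at the initial vertex of each path. The multigraph has at
most two components, and one of them has a cycle. Thus $g\ge-2+4=2$.

\item For $Z$, there are two non-trivial pairs of lassos, each pair leading from
$i$ to $j$. The exponent is $-1$ at $i$ and $+1$ at $j$. We show below that
$g\ge2$.
\end{enumerate}

Let us check \eqref{eq:chi}. The sum of the exponents is between $0$ and $4$ in
each case. A vertex has degree at least $2$ unless it is an end of a path or the
final vertex of a lasso. If another lasso of the same term begins there, the
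vertex lies on a cycle. Every other such end receives an exponent $+1$, and an
isolated vertex, being both ends of a path, receives at least $2$. The only
negative exponent is the $-1$ at the initial vertex $i$ of a lasso, where
$d(i)\ge2$. If a tail issues from $i$, then $d(i)\ge3$. If not, then the lasso,
or in case (7) the pair of lassos, also ends at $i$, and the $-1$ is cancelled.

Next we justify the claim in (7). The multigraph is connected and has a cycle, so
if $g<2$ then it has exactly one cycle. This is then the cycle of each of the
four lassos. In each pair the first lasso ends where the second begins, hence on
the cycle, and so it has no tail. The tails of the two second lassos lead from
$i$ to $j$ in the forest left by deleting the edges of the cycle, and so they
coincide. Every edge of one pair is therefore an edge of the other pair. Since a
mean edge belongs to only one piece, all four lassos are plain. The pairs are
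then trivial, which is a contradiction.

It remains to sum Lemma~\ref{lem:count} over $g$. Apart from $Y$, cases (1)--(5)
involve two pieces without winding. Their centred edges must be the same, so that
$G_\omega$ arises from one piece by adding at most three edges. Thus $g\le10$,
and \eqref{eq:group} follows for all lengths, with the required $\theta$.

For $Y$, and in cases (6) and (7), all the pieces are short. We may then take
$k=\min(K,1+m)$. If $\eta$ is small, then $(CK)^C\eta^{1/8}\le\frac12$ for the
constant $C$ of Lemma~\ref{lem:count}. We have $\theta_g\le\eta$ for $g\ge2$, and
$\theta_g\le\eta\cdot\eta^{g/8}$ for $g\ge8$. Hence
\[
 \sum_{g\ge2}(Ck)^{C(g+1)}\theta_g\le C'k^{C'}\eta
\]
for another constant $C'$. This proves \eqref{eq:group} with $\theta=\eta$ in
cases (6) and (7). Adding the terms $g=0$ and $g=1$, we get it with $\theta=1$
for $Y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:res}]
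In (a) we may assume that $\eta\le\delta/48$. By Lemma~\ref{lem:mom} and Markov's
inequality, outside an event of probability at most $C\eta/\delta^2$ we have,
throughout $\D$,
\begin{gather*}
 \|Z\|\le\tfrac14,\qquad|S|\le\tfrac\delta2,\qquad
 \|\xi'\|\,\|\zeta'(I+Y)\|\le\tfrac\delta8,\\
 \|Y\|,\|\xi'\|,\|\zeta'\|\le\eta^{-1/2},\qquad
 \|E''\|,\|\xi''\|,\|\zeta''\|\le\eta^2 .
\end{gather*}
Here we have used that the norm of a column times a row is the product of their
norms. By \eqref{eq:square},
\[
 (I-E)(I+Y)=I-\tilde Z,\qquad \tilde Z=Z+E''(I+Y),\qquad\|\tilde Z\|\le\tfrac12 .
\]
So $I-E$ is invertible on $\D$, with inverse $(I+Y)(I-\tilde Z)^{-1}$. The right
hand side of \eqref{eq:factor} is then holomorphic in a neighbourhood of $\D$.
Its product with $N(z)$ is $I$ near $0$, and hence on all of $\D$. Thus $N(z)$ is
invertible and \eqref{eq:factor} holds throughout $\D$. Consequently,
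\[
 |u^\T(N^{-1}-I)v|\le|S|+2\|\zeta(I+Y)\|\,\|\xi\|
 \le\tfrac\delta2+2\bigl(\tfrac\delta8+6\eta\bigr)\le\delta .
\]

For (b), work on the same event with $\delta=1$. Then \eqref{eq:factor} gives
\[
 \|XN^{-1}v\|\le\|XPv\|+2\|XQ\|\,(1+\|Y\|)\,\|\xi\|.
\]
By Lemma~\ref{lem:mom}, outside a further event of probability at most $C/R$,
the squares of the four norms on the right are bounded on $\D$ by $Rs_3$, $R$,
$R$ and $Rs_3$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:det}]
Constants may now depend on $q$ and $\e$ as well. We may assume that $p$ has rank
exactly $q\ge1$. The symmetric matrix $\bar p=(p_{ij}/(x_ix_j))$ has entries in
$[0,1]$ and rank $q$. Choose $q$ of its rows which span a parallelepiped of the
largest volume, and let $\Theta$ be the corresponding principal submatrix. By
Cramer's rule, every row is a combination of the chosen ones with coefficients in
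$[-1,1]$. If $\bar U$ is the $n\times q$ matrix of these coefficients, then by
symmetry $\bar p=\bar U\Theta\bar U^\T$. So $p=U\Theta U^\T$, where
$U=\diag(x_i)\bar U$ satisfies $|U_{ia}|\le x_i$.

Apply Proposition~\ref{prp:res}(a) to each pair of columns of $U$, with a
constant $\delta$ to be chosen. With probability at least $1-C\eta/\delta^2$, the
matrix $N(z)$ is invertible on $\D$, and the holomorphic function
\[
 f(z)=\det\bigl(I_q-z\Theta U^\T N(z)^{-1}U\bigr)
\]
differs on $\D$ by at most $C\delta$ from
$\det(I_q-z\Theta U^\T U)=\det(I-zp)$. Since $M(z)=(1-z^2)(N(z)-zp)$, formula
\eqref{eq:IB} gives
\[
 \det(I-zB)=(1-z^2)^m\det N(z)\cdot f(z).
\]
Hence the zeros of $f(1/w)$ with $|w|\ge t$ are precisely the eigenvalues of $B$
in that region, with the same multiplicities.

Let $\e'=\e/(2q)$, and let $\mathcal U$ be the union of the open discs of radius
$\e'$ about the non-zero eigenvalues of $p$. Its closure does not meet the circle
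$|w|=t$, and its components have diameter at most $\e$. For $w\ne0$ outside
$\mathcal U$, we have $|\det(I-p/w)|\ge(\e'/(\lambda+\e'))^q$. Choose $\delta$ so
that $C\delta$ is less than this number. Then $f(1/w)$ has no zeros in
$\{|w|\ge t\}\setminus\mathcal U$. By Rouch\'e's theorem, in each component of
$\mathcal U$ lying in $\{|w|>t\}$ it has as many zeros as $p$ has eigenvalues.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(i) Constants may now depend on $\e$, on $\kappa$ and on the law of $(W,\sigma)$.
Since $\Lambda_n\ge1/n$, we need only consider large $n$. We may assume that
$|\mu_a|>\sqrt\lambda+5\e$ for $a\le q_0$, and it suffices to bound
$\PP(\Delta_n>3\e)$. Let $\kappa_1$ be the largest entry of $\kappa$, and put
\begin{gather*}
 p_{ij}=W_iW_j\kappa(\sigma_i,\sigma_j)/n,\qquad
 x_i=(1+W_i)\sqrt{\kappa_1/n},\\
 \Pi_n=\diag\Bigl(\frac1n\sum_{i\le n}W_i^21_{\{\sigma_i=a\}}\Bigr)_{a\le q}.
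\end{gather*}
The matrix $p$ has rank at most $q$, and its non-zero eigenvalues are those of
$\Pi_n^{1/2}\kappa\Pi_n^{1/2}$. Choose $\delta\in(0,1)$ so small that, on the
event $\mathcal A_n=\{\|\Pi_n-\Pi\|\le\delta\}$, the eigenvalues of the latter
matrix can be matched with $\mu_1,\dots,\mu_q$ to within $\e$. On $\mathcal A_n$
the sum $\sum x_i^2$ is bounded by a constant. So on $\mathcal A_n$
Theorem~\ref{th:det} applies, conditionally on the weights and labels, with
$(\sqrt\lambda+\e)^2$ in place of $\lambda$ and with $t=\sqrt\lambda+3\e$. It
gives
\[
 \PP(\Delta_n>3\e)\le\PP(\mathcal A_n^c)
 +\E\Bigl[\min\Bigl(1,\frac C{n^2}\sum_{i\le n}(1+W_i)^4\Bigr)\Bigr].
\]
Now truncate, replacing $W_i$ and $1+W_i$ by $0$ whenever $1+W_i>\sqrt n$. This
changes nothing outside an event of probability at most $n\PP(V>\sqrt n)$. It
follows at once that the last expectation is at most $C\Lambda_n$. The truncated
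version of $\Pi_n$ has a mean which tends to $\Pi$, and its entries have variance
at most $\Lambda_n$. By Chebyshev's inequality,
$\PP(\mathcal A_n^c)\le C\Lambda_n$ for large $n$.

(ii) Choose $m$ with $(2m-1)^{1/3}>R$. By Example~\ref{ex:bow} and the
monotonicity noted in the proof of Corollary~\ref{cor:prob}, it suffices to find
a copy of $\mathcal F_m$ in the graph. Let $\kappa_0$ be the least entry of
$\kappa$, and choose $w>0$ with $\PP(W\ge w)>0$.

With probability tending to one, a fixed proportion of the vertices $i>n/2$ have
$W_i\ge w$. The graph on these vertices can be coupled so as to contain an Erd\H
os-R\'enyi graph with edge probability $\kappa_0w^2/n$. By Chebyshev's
inequality, the latter has at least $c_1n$ isolated edges with probability
tending to one, for some $c_1>0$. So for large $n$, with probability at least
$\frac12$, there are at least $c_1n$ disjoint edges among the vertices $i>n/2$ of
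weight at least $w$. Independently of this, some vertex $i_0\le n/2$ has
$W_{i_0}>K\sqrt n$, with probability at least $c\min(1,n\PP(W>K\sqrt n))$.

Condition on all the weights and labels and on the edges among the vertices
$i>n/2$, and suppose that both events occur. For large $n$, each of the disjoint
edges forms a triangle with $i_0$ with probability at least $(\kappa_0wK)^2/n$,
independently of the others. If the constant $K$ is large enough, at least $m$ of
them do so with probability at least $\frac12$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vec}]
Let $\nu$ be the eigenvalue in question, and put $z=1/\nu$. By
Corollary~\ref{cor:prob}, $\nu\to\mu_a$ in probability. The equation $B_ny=\nu y$
reads $y(i,j)=z\varphi_j-zy(j,i)$, whence
\[
 (1-z^2)\,y(i,j)=z\varphi_j-z^2\varphi_i .
\]
So $\varphi\ne0$, and summing over $j\sim i$ gives $M(z)\varphi=0$, that is,
$N(z)\varphi=zp\varphi$.

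Take $p$, $x_i$ and $\Pi_n$ as in the preceding proof, and put
$U_{ib}=W_i1_{\{\sigma_i=b\}}/\sqrt n$. Then $p=U\kappa U^\T$ and
$U^\T U=\Pi_n$. Also $\eta\to0$ in probability, and
$\sqrt n\,s_3=\kappa_1^{3/2}n^{-1}\sum_{i\le n}(1+W_i)^3$ is bounded in
probability. Fix $t$ with $\sqrt\lambda<t<|\mu_a|$. Apply
Proposition~\ref{prp:res}, conditionally on the weights and labels, to the
columns of $\sqrt{\kappa_1}\,U$, with a slightly larger number in place of
$\lambda$. We find that $N(z)$ is invertible with probability tending to one, and
that $U^\T N(z)^{-1}U\to\Pi$ in probability. Since $x_i\ge\sqrt{\kappa_1/n}$, we
also find that $\|N(z)^{-1}U\|$ is bounded in probability.

Put $\beta=U^\T\varphi$. Then $\varphi=zN(z)^{-1}U\kappa\beta$, so that
$\beta\ne0$, and we may normalize $y$ to make $\|\beta\|=1$. Then $\|\varphi\|$
is bounded in probability. Multiplying by $U^\T$, we see that
$\Pi\kappa\beta-\mu_a\beta\to0$ in probability. The matrix $\Pi\kappa$ is similar
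to a symmetric matrix, and its eigenspace for $\mu_a$ is spanned by $\Pi\psi$.
Therefore
\[
 n^{-1/2}|\langle\varphi,\Psi\rangle|=|\psi^\T\beta|
 \longrightarrow\frac{\psi^\T\Pi\psi}{\|\Pi\psi\|}>0
\]
in probability. Since $n^{-1}\|\Psi\|^2\to\psi^\T\Pi\psi$ almost surely, the
Corollary follows.
\end{proof}

\end{document}
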